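# A short proof that random subgroups of linear groups are free

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aoun proved that independent random walks on a finitely generated, non-virtually-solvable linear group generate a free group, outside an event of exponentially small probability. We give a short proof that uses no theory of random matrix products. Its only probabilistic tool is the Azuma–Hoeffding inequality, applied to a random word read once from left to right and once from right to left. The proof also removes Aoun's exponential moment hypothesis.

## 1. Introduction

Call a probability measure $\mu$ on a countable group $\Gamma$ *generating* if its support generates $\Gamma$ as a semigroup. The random walk with step law $\mu$ is $M_n=X_1\cdots X_n$, where the $X_i$ are independent with law $\mu$.

**Theorem.** *Let $\Gamma$ be a finitely generated linear group over any field, not virtually solvable. Let $\mathcal M$ be a finite set of generating probability measures on $\Gamma$. There are $C,c>0$ such that, for all $n,\ell\ge1$ and all independent random walks $M^{(1)},\dots,M^{(\ell)}$ with step laws in $\mathcal M$,*
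$$\mathbb P\big(M^{(1)}_n,\dots,M^{(\ell)}_n\text{ do not freely generate a free group of rank }\ell\big)\le C\ell^2e^{-cn}.$$

For $\ell=2$ this gives
$$\limsup_{n\to\infty}\frac1n\log\mathbb P\big(\langle M_n,M_n'\rangle\text{ is not free of rank }2\big)<0 .$$
By the Borel–Cantelli lemma, almost surely $\langle M_n,M'_n\rangle$ is free of rank $2$ for all large $n$. This is the main theorem of Aoun [A1, Theorem 1.1]. The choice $\ell=\lfloor e^{cn/3}\rfloor$ gives his corollary on exponentially many walks [A1, Corollary 1.2]. Both results are stated there for measures with an exponential moment.

### Previous work

Tits [T] proved that $\Gamma$ contains a non-abelian free group. Guivarc'h [Gu] obtained free pairs along subsequences of two random walks, and asked the question that Aoun answered.

Aoun's proof develops the theory of random matrix products over local fields. It uses the Guivarc'h–Raugi gap between the first two Lyapunov exponents and the regularity of the stationary measure. It also needs exponential convergence and asymptotic independence in the Cartan decomposition. In [A2] he gave a more direct proof for Zariski-dense subgroups of real semisimple groups, with the same main ingredients and the same moment hypothesis.

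Exponential estimates without moment hypotheses have since been obtained by Gouëzel's technique of pivotal times [Go]. Choi [C] used it to prove the analogous freeness theorem for circle homeomorphisms. Péneau [P] adapted it to prove exponential contraction for matrix products over local fields. His machinery may well yield the theorem above too, although I do not know a reference for that statement.

### What is new

The contribution is the proof. All the limit theory in [A1] is replaced by one double-counting statement, Lemma 2 below. No Lyapunov exponents, stationary measures, ergodic theorems, Cartan decompositions or pivotal times are used. The moment hypothesis is never needed, and the bound obtained, (6), is explicit in two constants attached to a finite subset of $\Gamma$. We bypass the auxiliary limit theorems of [A1] and do not reprove them.

The idea is as follows. We fix a finite set $S\subset\Gamma$ of elements acting as nearly rank-one matrices in general position. A cyclic word is non-trivial if it contains a cycle of occurrences of elements of $S$, each transverse to the next. Transversality of two occurrences follows from two conditions. One is likely to hold when the word is revealed from left to right, and the other when it is revealed from right to left. So, with exponentially high probability, *most pairs* of occurrences are transverse. Averaging then produces the cycles.

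Sets like $S$ go back to Abels, Margulis and Soifer [AMS]. The idea of exploiting their occurrences inside a random word is taken from [BMSS] and [Go]. Lemma 1 is a form of Tits' ping-pong argument.

### Standard facts used

A representation is *strongly irreducible* if every finite-index subgroup acts irreducibly. A matrix $\gamma$ over a local field $k$ is *proximal* if it has a simple eigenvalue $\lambda\in k$ of larger absolute value than all its other eigenvalues. In that case $\lambda^{-q}\gamma^q$ converges, as $q\to\infty$, to a rank-one projection $vf\colon x\mapsto f(x)v$.

**(F1)** *A group $\Gamma$ as in the Theorem has a strongly irreducible representation on $V=k^d$, for some local field $k$ and some $d\ge2$, in which some $\gamma\in\Gamma$ is proximal.*

This deterministic statement is due to Margulis and Soifer [MS], and is also the starting point of [A1]. For a finite-index subgroup of $\Gamma$ it is the first step of Tits' proof of his alternative. An optional appendix deduces (F1) from Tits' version.

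**(F2)** *A group $\Gamma$ acting linearly in finite dimension has a normal finite-index subgroup $\Gamma^0$, its Zariski identity component, with the following property. If finitely many regular functions on the general linear group are each not identically zero on $\Gamma^0$, then neither is their product.*

**(F3)** (Azuma–Hoeffding [H].) *If $\xi_1,\dots,\xi_m\in[0,1]$ are adapted to a filtration $(\mathcal F_j)_{j\geq 0}$ and $\mathbb E[\xi_j\mid\mathcal F_{j-1}]\le b$ for all $j$, then for $t>0$*
$$\mathbb P\Big(\sum_j\xi_j>(b+t)m\Big)\le e^{-2t^2m}.$$

## 2. A criterion for a product to be non-trivial

Fix the representation given by (F1), with $\lambda^{-q}\gamma^q\to vf$. We use the same symbol for an element of $\Gamma$ and its matrix. Give $V$ the sup norm, and give $V^*$ and $\operatorname{End}V$ the operator norms. Every non-zero vector, form or matrix has a scalar multiple of norm one, and $|\det h|\le\|h\|^d$ for every matrix $h$.

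Enlarge $\mathcal M$ so that it is closed under $\mu\mapsto\check\mu$, where $\check\mu(g)=\mu(g^{-1})$. The added measures are also generating. Fix $p\ge1$ with $\mu^{*p}(1)>0$ for all $\mu\in\mathcal M$, and put
$$N=12d+1 .$$

**General position.** The group $\Gamma^0$ acts irreducibly. So for non-zero $\varphi\in V^*$ and $x\in V$, neither $u\mapsto\varphi(uv)$ nor $u\mapsto f(u^{-1}x)$ vanishes identically on $\Gamma^0$. By (F2), we can choose $u$ so that $uv$ and $fu^{-1}$ avoid any given finite families of proper subspaces of $V$ and $V^*$.

We can therefore choose $u_1,\dots,u_N$ inductively so that any $d$ of the vectors $u_iv$ form a basis of $V$, and any $d$ of the forms $fu_i^{-1}$ form a basis of $V^*$. Let $v_i$ and $f_i$ be scalar multiples of $u_iv$ and $fu_i^{-1}$ of norm one.

For each set $I$ of $d$ indices, $h\mapsto\max_{i\in I}\|hv_i\|$ is a norm on $\operatorname{End}V$, and $x\mapsto\max_{i\in I}|f_i(x)|$ is a norm on $V$. By equivalence of norms, there is $\delta\in(0,1)$ such that
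$$\#\{i:\ \|hv_i\|<\delta\|h\|\}\le d-1\qquad\text{for every }h\in\operatorname{End}V,\tag{1}$$
$$\#\{i:\ |f_i(x)|<\delta\|x\|\}\le d-1\qquad\text{for every }x\in V.\tag{2}$$

**The set $S$.** Put $\kappa=\delta^2/2$ and $s_i=u_i\gamma^{pq}u_i^{-1}$. As $q\to\infty$, suitable scalar multiples $\hat s_i$ of $s_i$ converge to $v_if_i$. These limits are singular, since $d\ge2$, and pairwise non-proportional. Fix $q$ so large that the $s_i$ are distinct and
$$\|\hat s_i-v_if_i\|\le\kappa^2/2,\qquad|\det\hat s_i|<(\kappa/2)^d.\tag{3}$$
Let $S=\{s_1,\dots,s_N\}$. For $s=s_i$, write $\hat s,v_s,f_s$ for $\hat s_i,v_i,f_i$.

Each $s\in S$ is a $p$-th power, say $s=g^p$. Given $\mu\in\mathcal M$, choose $j$ with $\mu^{*j}(g)>0$. Since $\mu^{*p}(1)>0$, we have $\mu^{*L}(s)>0$ for every multiple $L\ge pj$ of $p$. Hence there are $L\ge1$ and $\alpha>0$ such that
$$\mu^{*L}(s)\ge\alpha\qquad\text{for all }\mu\in\mathcal M,\ s\in S.\tag{4}$$
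This is all we shall use about the measures.

Call a triple $(s,h,t)\in S\times\Gamma\times S$ a **link** if
$$|f_s(hv_t)|\ge\delta^2\|h\|.$$

**Lemma 1.** *Let $r\ge1$. If $(t_i,h_i,t_{i+1})$ is a link for $i=1,\dots,r$, where $t_{r+1}=t_1$, then $t_1h_1\cdots t_rh_r\ne1$.*

*Proof.* Let $(s,h,t)$ be a link, and let $\hat h$ be a scalar multiple of $h$ of norm one. Suppose that $\|x-v_t\|\le\kappa$, and put $z=f_s(\hat hx)$. Then $|z|\ge\delta^2-\kappa=\kappa$. By (3) and $\|x\|\le 2$,
$$\|\hat s\hat hx-zv_s\|\le\tfrac12\kappa^2\|x\|\le\kappa|z|.$$
Thus $\hat s\hat hx=zy$, where $|z|\ge\kappa$ and $\|y-v_s\|\le\kappa$.

Apply this $r$ times, from right to left, starting with $x=v_{t_1}$. The matrix $A=\hat t_1\hat h_1\cdots\hat t_r\hat h_r$ then satisfies
$$\|A\|\ge\kappa^r(1-\kappa)\ge(\kappa/2)^r.$$
By (3), $|\det A|<(\kappa/2)^{rd}\le\|A\|^d$. So $A$ is not a scalar matrix, and $t_1h_1\cdots t_rh_r\neq1$. ∎

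## 3. Most pairs of marks are linked

Fix $m\ge1$. A **piece** is a sequence $Y=(Y_1,\dots,Y_m)$ of independent random elements with law $\mu^{*L}$, for some $\mu\in\mathcal M$. An index $i$ is a **mark** of $Y$ if $Y_i\in S$. To make all elements of $S$ count equally, give $i$ the weight
$$w_i=\begin{cases}\alpha/\mu^{*L}(Y_i)&\text{if }i\text{ is a mark},\\0&\text{otherwise.}\end{cases}$$
Then $0\le w_i\le1$ by (4), and
$$\mathbb E\big[w_i\mathbf 1_{Y_i\in F}\big]=\alpha|F|\qquad\text{for every }F\subset S.\tag{5}$$

Given two pieces $Y,Y'$ and an element $Z\in\Gamma$, consider the word $Y_1\cdots Y_m\,Z\,Y'_1\cdots Y'_m$. The part strictly between $Y_i$ and $Y'_j$ is
$$h_{ij}=Y_{i+1}\cdots Y_m\,Z\,Y'_1\cdots Y'_{j-1}.$$
A mark $i$ of $Y$ and a mark $j$ of $Y'$ are **linked** if $(Y_i,h_{ij},Y'_j)$ is a link.

Let $w'_j$ be the weights of $Y'$, and put $W=\sum_i w_i$ and $W'=\sum_j w'_j$. Call $(Y,Z,Y')$ **good** if $W,W'>0$ and
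$$\sum_{\text{unlinked marks }i,j}w_iw'_j\le\tfrac16WW'.$$
In other words, if we pick a mark in each piece, independently and with probabilities proportional to the weights, the two marks are linked with probability at least $5/6$.

**Lemma 2.** *If the pieces $Y,Y'$ and the random element $Z$ are independent, then $(Y,Z,Y')$ is good outside an event of probability at most $(2m+2)e^{-2\alpha^2m}$.*

*Proof.* When $j$ is a mark of $Y'$, put $x_{ij}=h_{ij}v_{Y'_j}$. For $1\le i,j\le m$ define
$$\xi_{ij}=\begin{cases}w'_j&\text{if }j\text{ is a mark and }\|x_{ij}\|<\delta\|h_{ij}\|,\\0&\text{otherwise,}\end{cases}$$
$$\eta_{ij}=\begin{cases}w_i&\text{if }i,j\text{ are marks and }|f_{Y_i}(x_{ij})|<\delta\|x_{ij}\|,\\0&\text{otherwise.}\end{cases}$$
If $i,j$ are unlinked marks, at least one of these two strict inequalities holds. In that case $w_iw'_j\le w_i\xi_{ij}+w'_j\eta_{ij}$.

We apply (F3) a total of $2m+2$ times, always with $t=\alpha$. Each application excludes an event of probability at most $e^{-2\alpha^2m}$.

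*Left to right.* Fix $i$. Reveal $Y$ and $Z$, and then $Y'_1,Y'_2,\dots,Y'_m$ in this order. The element $h_{ij}$ is known before $Y'_j$ is revealed, and $\xi_{ij}$ is known just after. By (1) and (5), the conditional mean of $\xi_{ij}$ given the past is at most $\alpha(d-1)$. So (F3) gives
$$\sum_j\xi_{ij}\le\alpha dm.$$

*Right to left.* Fix $j$. Reveal $Y'$ and $Z$, and then $Y_m,Y_{m-1},\dots,Y_1$ in this order. If $j$ is not a mark, all the $\eta_{ij}$ vanish. Otherwise $x_{ij}$ is known before $Y_i$ is revealed, and $\eta_{ij}$ is known just after. By (2) and (5), the conditional mean of $\eta_{ij}$ given the past is at most $\alpha(d-1)$. So (F3) gives
$$\sum_i\eta_{ij}\le\alpha dm.$$

*Total weights.* Each weight has mean $\alpha N$. Applying (F3) to the $1-w_i$ and to the $1-w'_j$ gives
$$W,\,W'\ge\alpha(N-1)m=12\alpha dm.$$

When all these inequalities hold,
$$\sum_{\text{unlinked marks }i,j}w_iw'_j\le\sum_iw_i\sum_j\xi_{ij}+\sum_jw'_j\sum_i\eta_{ij}\le\alpha dm\,(W+W')\le\tfrac16WW'.\qquad∎$$

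## 4. Proof of the Theorem

Put $m=\lfloor n/(3L)\rfloor$. We show that the probability in the Theorem is at most
$$12\,\ell^2(m+1)\,e^{-2\alpha^2m}.\tag{6}$$
This gives the Theorem with $c=\alpha^2/(3L)$ and a suitable $C$. The bound is trivial if $m=0$, so assume $m\ge1$.

Consider $2\ell$ formal letters: one for each walk, and their inverses. Each letter $a$ has a value $g_a=(M^{(i)}_n)^{\pm1}$. This value is a product of $n$ independent steps with a common law in $\mathcal M$; for an inverse letter, we invert the steps and reverse their order. Group the first $3mL$ steps into blocks of length $L$, and write
$$g_a=P_a\,Q_a\,R_a\,Z_a.$$
Here $P_a,Q_a,R_a$ are three consecutive pieces, each standing for the product of its entries, and $Z_a$ is the product of the remaining steps.

Apply Lemma 2 to the triples
$$(P_a,1,Q_a),\qquad(Q_a,1,R_a),\qquad(R_a,Z_a,P_b)\quad\text{with }b\ne a^{-1}.$$
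Within each triple the three entries are independent, because they involve disjoint sets of steps. For the last type, this holds because either $b=a$ or $b$ belongs to a different walk. There are $4\ell+2\ell(2\ell-1)\le6\ell^2$ triples. So they are all good outside an event of probability at most (6).

Fix an outcome for which they are all good. We show that $M_n^{(1)},\dots,M_n^{(\ell)}$ satisfy no non-trivial relation. From now on, a *random mark* of a piece means a mark chosen with probability proportional to its weight.

**A central mark for each letter.** For a mark $j$ of $Q_a$, let $\beta_a^-(j)$ be the probability that a random mark of $P_a$ is not linked to $j$. Let $\beta_a^+(j)$ be the probability that $j$ is not linked to a random mark of $R_a$. The weighted average of $\beta_a^-+\beta_a^+$ is at most $\frac16+\frac16$. So we can fix a mark $j_a$ of $Q_a$ with
$$\beta_a^-(j_a)+\beta_a^+(j_a)\le\tfrac13.$$

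**Joining central marks.** Let $b\ne a^{-1}$. Choose independent random marks $i$ of $R_a$ and $i'$ of $P_b$. The probability that one of the pairs $(j_a,i)$, $(i,i')$, $(i',j_b)$ is unlinked is at most
$$\tfrac13+\tfrac16+\tfrac13<1.$$
Hence, in the word $g_ag_b$, there is a chain of three links from $j_a$ to $j_b$.

**Conclusion.** Let $a_1\cdots a_r$ be a non-empty cyclically reduced word. Thus $a_{e+1}\ne a_e^{-1}$ for all $e$ modulo $r$. Write the product $g_{a_1}\cdots g_{a_r}$ around a circle, and join the central mark of each factor to that of the next by a chain of three links. This expresses a conjugate of the product as $t_1h_1\cdots t_{3r}h_{3r}$, where every $(t_i,h_i,t_{i+1})$ is a link, with indices modulo $3r$. By Lemma 1, the product is not $1$.

Every non-trivial element of a free group is conjugate to a non-empty cyclically reduced word. Therefore $M^{(1)}_n,\dots,M^{(\ell)}_n$ freely generate a free group of rank $\ell$. ∎

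## Appendix. Deducing (F1) from Tits' version

This appendix is not needed if one quotes [MS]. Tits [T, §4] gives the conclusion of (F1) for some finite-index subgroup $\Gamma_1$ of $\Gamma$, which we may take to be normal. We pass from $\Gamma_1$ to $\Gamma$. For a related projective statement, see [BG, §4].

Let $U_1\oplus\dots\oplus U_r$ be the induced representation of $\Gamma$. Each $U_i$ is a strongly irreducible $\Gamma_1$-module of dimension at least $2$ on which some element is proximal. The group $\Gamma$ permutes the summands. It therefore acts on $T=U_1\otimes\dots\otimes U_r$, preserving the set of pure tensors.

Let $\Delta\subset\Gamma_1$ be the Zariski identity component of $\Gamma$ for the induced representation. It acts irreducibly on each $U_i$, so (F2) gives:

$(*)$ *If $\varphi\in T^*$ and $x\in T$ are non-zero pure tensors, then $\varphi(hx)\ne0$ for some $h\in\Delta$.*

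Let $\Sigma\subset\operatorname{End}T$ be the closure of the set of scalar multiples of elements of $\Delta$. It is a semigroup of pure tensors $A_1\otimes\dots\otimes A_r$, and it preserves every $\Delta$-submodule of $T$. By $(*)$, if $A,B\in\Sigma$ are non-zero, then $AhB\ne0$ for some $h\in\Delta$.

*A proximal element.* For each $i$, take a limit point of the normalized powers of an element of $\Delta$ that is proximal on $U_i$. This is a non-zero element of $\Sigma$ whose $i$-th factor has rank one. Multiplying these $r$ elements, with suitable elements of $\Delta$ in between, gives a rank-one element of $\Sigma$. By $(*)$, one more multiplication makes its trace non-zero, so that it is proximal.

Proximality is an open condition, so some $\gamma\in\Delta$ is proximal on $T$. Write $\lambda^{-q}\gamma^q\to\pi=vf\in\Sigma$, where $v$ and $f$ are pure tensors and $f(v)=1$. Applying $\pi$ shows:

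$(**)$ *Every $\Delta$-submodule of $T$ that is not contained in $\ker f$ contains $v$.*

*The representation.* Let $E=\operatorname{span}\Delta v$. For $g\in\Gamma$, the submodule $gE=\operatorname{span}\Delta gv$ contains $v$, by $(*)$ and $(**)$. So $gE\supset E$, and comparing dimensions gives $gE=E$.

By $(**)$, every proper $\Delta$-submodule of $E$ lies in $\ker f$. Their sum $E_0$ is thus the unique maximal proper submodule of $E$. It is $\Gamma$-invariant because $\Delta$ is normal. Hence $\Gamma$ acts on $V=E/E_0$, and $\Delta$ acts irreducibly there. Finite-index subgroups of $\Delta$ are Zariski dense in $\Delta$, so $V$ is strongly irreducible. Since $v\notin E_0$, the element $\gamma$ is proximal on $V$.

*Its dimension.* Let $B\in\Sigma$ be a limit point of the powers $\gamma^{-q}$, normalized to have norm one. The product $\pi B$ is a limit of scalar matrices and has rank at most one, so $\pi B=0$. If $\dim V=1$, then $\pi$ acts on $V$ as the identity, and hence $BE\subset E_0$. This gives $f(hBh'v)=0$ for all $h,h'\in\Delta$, which contradicts $(*)$ applied twice. So $\dim V\ge2$. ∎
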